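# The probability that majority rule is transitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n$ voters rank $m$ candidates independently and uniformly at random. We determine the probability that the majority relation has no Condorcet cycle, up to a constant factor in the exponent, for all $m\ge4$ and $n\ge3$. When $\log^3m\ll n\ll m^{4/3}$ we also find the constant. As consequences, we determine the order of the Ramsey exponent of random $k$-majority tournaments, disproving a conjecture of Shapira and Yuster, and we lower the best known worst-case exponent from $O(\log\log k/\log k)$ to $O(k^{-2/3})$.

## 1. Introduction

Under *impartial culture*, $n$ voters rank $m$ candidates independently and uniformly. Condorcet's paradox raises two classical questions [5]: how likely is a majority winner, and how likely is a consistent majority ranking?

Much is known about the first. Caizergues, Durand, Noy, de Panafieu and Ravelomanana [1] give a full asymptotic expansion as $n\to\infty$, Sauermann [12] gives the asymptotics as $m\to\infty$, and monotonicity for odd $n$ is proved in [14]. The authors of [1] list transitivity, and growing $m$, as directions for future work. We treat both.

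Let $T(m,n)$ be the probability that the strict majority relation has no directed cycle. Let $T^*(m,n)$ be the probability that it is a linear order. These are equal for odd $n$. For large $m$, the best previous results we know are the following.

- Mossel [10] proved that $T(m,\infty):=\lim_{n\to\infty}T(m,n)=\exp(-\Theta(m^{5/3}))$.
- For fixed $n\ge3$, a theorem of Cibulka and Kynčl [3] gives $T(m,n)\le C_n^m(m!)^{-1/(n-1)}$. Its relevance was observed by Kwan; see [13]. This bound weakens as $n$ grows.

All logarithms are natural. Define

$$
F(m,n)=\begin{cases}
\sqrt n\,\log m+n\log\big(e\log^3m/n\big), & n\le\log^3m,\\[2pt]
\sqrt n\,\log^{3/2}\big(e\,m^{2/3}/\sqrt n\big), & \log^3m<n\le m^{4/3},\\[2pt]
m^{2/3}, & n>m^{4/3}.
\end{cases}
$$

**Theorem 1.** There are absolute constants $c,C>0$ such that, for all $m\ge4$ and $n\ge3$,
$$e^{-CmF(m,n)}\le T^*(m,n)\le T(m,n)\le e^{-cmF(m,n)}.$$

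In particular, the large-electorate limit gives the right order of the exponent exactly when $n=\Omega(m^{4/3})$.

**Theorem 2.**

(a) If $m\to\infty$, $n/\log^3m\to\infty$ and $n/m^{4/3}\to0$, then
$$-\log T(m,n)\sim-\log T^*(m,n)\sim m\sqrt n\,\log^{3/2}\big(m^{2/3}/\sqrt n\big).$$

(b) Let $\Phi$ be the standard normal distribution function and $\kappa=-\int_0^\infty\log\Phi$. Then
$$-\log T(m,\infty)=\tfrac3{10}(3\kappa)^{2/3}m^{5/3}+O(m^{4/3}).$$

For example, $-\log T(m,m)\sim(\frac16m\log m)^{3/2}$.

A *$k$-majority tournament* is the majority relation of $2k-1$ rankings. Let $f_k(N)$ be the largest size of a transitive subtournament guaranteed in every such tournament on $N$ vertices. For fixed $k$ and large $N$, the known bounds are
$$N^{\Omega(1/k)}\le f_k(N)\le N^{O(\log\log k/\log k)}.$$
The lower bound is due to Shapira and Yuster [13], and the upper bound to Milans, Schreiber and West [9].

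Let $X(N,k)$ be the size of the largest transitive subtournament when the rankings are random. Shapira and Yuster conjectured that $\mathbb EX(N,k)\le N^{O(1/k)}$. They noted that the exponent was not even known to decrease with $k$.

**Theorem 3.** There are absolute constants $c,C>0$ such that the following hold for each $k\ge2$ and all sufficiently large $N$.

(a) $N^{c/\sqrt k}\le\mathbb EX(N,k)\le N^{C/\sqrt k}$. The same bounds hold for $X(N,k)$ with probability tending to $1$.

(b) $f_k(N)\le N^{Ck^{-2/3}}$.

So the conjecture is false, and for large $k$ random $k$-majority tournaments are far from extremal.

**Method.** To prove that transitivity is unlikely, we compare two estimates. A perturbation argument (Lemma 7) shows that margins which are almost never negative must be large on average. This holds at each scale of distance in the social ranking. A sharp Fourier inequality (Lemma 5) shows that the average margins, summed over all scales, are at most the entropy spent per candidate. Matching constructions are given in Section 5.

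## 2. Notation

The letters $c,C$ denote positive absolute constants that may change from line to line. A subscript indicates dependence on a parameter.

Give the candidates independent uniform score vectors $X_1,\dots,X_m\in[0,1)^n$. Voter $i$ prefers a larger $i$th coordinate. The *margin* is $M(x,y)=\sum_i\operatorname{sgn}(x_i-y_i)$. Define $h=h(m,n)$ by
$$e^{-mh}=\mathbb P\big(M(X_b,X_a)\ge0\text{ for all }a<b\big),$$
and define $h^*$ likewise with strict inequalities. Then
$$e^{-mh^*}\le T^*\le T\le m!\,e^{-mh}.\tag{1}$$

With $\{\cdot\}$ denoting fractional part, put, for $u\ne v$ in $[0,1)$,
$$\psi(u,v)=\operatorname{sgn}(u-v)-2(u-v)=1-2\{u-v\}=\sum_{j\ge1}\frac{2\sin2\pi j(u-v)}{\pi j}.$$
This kernel is antisymmetric and integrates to zero in each variable. For independent uniform $u,v$ it is uniform on $[-1,1]$, and $\iint\psi\operatorname{sgn}(u-v)=\iint\psi^2=1/3$. We have
$$M(x,y)=K(x,y)+B(x)-B(y),\qquad K=\sum_i\psi(x_i,y_i),\quad B(x)=\sum_i(2x_i-1).$$

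We write $D(P\|Q)$ for relative entropy and $I$ for mutual information. The reference measure is omitted when it is uniform, and $D(X\mid Y)=\mathbb E\,D(\mathrm{law}(X\mid Y))$. We use the chain rule, convexity, superadditivity $D(X_1,\dots,X_n)\ge\sum D(X_i)$, and the standard inequalities
$$\mathbb E_Pg\le D(P\|Q)+\log\mathbb E_Qe^g,\qquad-\log Q(E)\le\frac{D(P\|Q)+\log2}{P(E)}.\tag{2}$$
Pinsker's inequality $\|p-p_0\|_1^2\le2D(p\|p_0)$ gives, for $|\varphi|\le1$,
$$\Big|\iint\varphi\,d(p-p_0)\,d(p'-p_0')\Big|\le D(p\|p_0)+D(p'\|p_0').\tag{3}$$

## 3. Three tools

### 3.1 Reduction to independent candidates

A *point* is a pair $(t,x)\in[0,1)\times[0,1)^n$, where $t$ represents a position in the social ranking. Points $(t,x)$ and $(t',y)$ *conflict* if $\operatorname{sgn}(t-t')M(x,y)<0$. Sorting by $t$ shows that $m$ independent uniform points have no conflict with probability $e^{-mh}$.

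A *population* is an absolutely continuous law $\mu$ on points. Put $H(\mu)=D(x\mid t)$, and let $\varepsilon(\mu)$ be the probability that two independent samples conflict.

Suppose the points are partitioned into $J$ classes, with masses $p_w$ and conditional laws $\mu^w$. Then
$$\sum_wp_wH(\mu^w)\le H(\mu)+\log J,\qquad\sum_wp_w^2\,\varepsilon(\mu^w)\le\varepsilon(\mu).\tag{4}$$

The next lemma uses the conditioning idea known as correlation rounding [6, 11].

**Lemma 4.** If $0<\eta\le1/3$ and $m\ge2/\eta$, some population satisfies $H(\mu)\le(1+3\eta)h$ and $\varepsilon(\mu)\le4h/(\eta^2m)$.

*Proof.* Let $Y_1,\dots,Y_m$ be uniform points conditioned to have no conflict. Put $\mu_j=\mathrm{law}(Y_{j+1}\mid Y_{\le j})$ and $d_j=\mathbb ED(\mu_j)$. The chain rule gives $\sum_{j=0}^{m-1}d_j=mh$.

Given $Y_{\le j}$, the next two points both have law $\mu_j$ and never conflict. Hence
$$d_{j+1}-d_j=I(Y_{j+1};Y_{j+2}\mid Y_{\le j})\ge\mathbb E\big[-\log(1-\varepsilon(\mu_j))\big]\ge\mathbb E\varepsilon(\mu_j).$$
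Take $r=\lfloor\eta m\rfloor$. By monotonicity $d_r\le h/(1-\eta)$, and some $j<r$ has $\mathbb E\varepsilon(\mu_j)\le d_r/r$. Some realization of $\mu_j$ therefore satisfies
$$D(\mu_j)+\eta r\,\varepsilon(\mu_j)\le(1+\eta)d_r\le(1+3\eta)h.$$
Finally, $H(\mu_j)\le D(\mu_j)$. ∎

### 3.2 Margins summed over scales

Given $\mu$, let $\tau$ be the image of $t$ under its own distribution function. We regard $\tau$ as a uniform point of $\mathbb R/\mathbb Z$.

For $0<s<1$, an *$s$-pair* is sampled as follows. Choose $\theta\in\mathbb R/\mathbb Z$ uniformly. Draw $(t,x)$ and $(t',y)$ independently from $\mu$ conditioned on $\tau\in[\theta,\theta+s]$. Set $\sigma=1$ if the first point comes later in this arc, and $\sigma=-1$ otherwise.

Each point has law $\mu$, and their joint law is at most $s^{-1}\mu\otimes\mu$. Unless the arc contains $0$, which has probability $s$, the inequality $\sigma M(x,y)<0$ means that the points conflict. Put $b_\mu(s)=\mathbb E[\sigma M(x,y)]$.

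**Lemma 5.** $\displaystyle\int_0^1|b_\mu(s)|\,\frac{ds}s\le H(\mu)$.

*Proof.* The Lebedev–Milin inequality [4, Chapter 5] states that
$$\log\int_0^1e^g\le\sum_{j\ge1}j|\hat g(j)|^2$$
for every real trigonometric polynomial $g$ of mean zero. Given a probability density $f$, apply this and (2) with $\hat g(j)=\hat f(j)/|j|$ for $0<|j|\le J$, and let $J\to\infty$. This gives
$$\sum_{j\ge1}|\hat f(j)|^2/j\le D(f).\tag{5}$$

In an $s$-pair, the earlier value of $\tau$ is uniform. The gap $a$ to the later value is independent of it and has density $\frac2s(1-\frac as)$ on $[0,s]$. So the later value is also uniform, and the terms $B$ cancel in expectation.

Let $c_{ij}(\tau)=\mathbb E[\exp(2\pi\sqrt{-1}\,jx_i)\mid\tau]$. Parseval's identity gives
$$\operatorname{Im}\int c_{ij}(\tau+a)\overline{c_{ij}(\tau)}\,d\tau=\sum_{\xi\in\mathbb Z}|\hat c_{ij}(\xi)|^2\sin2\pi\xi a.$$
Using the Fourier series of $\psi$ and averaging over $a$, we get
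$$b_\mu(s)=\sum_i\sum_{j\ge1}\frac2{\pi j}\sum_\xi|\hat c_{ij}(\xi)|^2\,G(2\pi\xi s),\qquad G(u)=\frac{2(u-\sin u)}{u^2},$$
with $G(0)=0$. The function $G$ is odd and nonnegative on $(0,\infty)$, and $\int_0^\infty G(u)\,du/u=\pi/2$. By (5) and superadditivity,
$$\int_0^1|b_\mu(s)|\frac{ds}s\le\sum_i\int\sum_{j\ge1}\frac{|c_{ij}(\tau)|^2}j\,d\tau\le\sum_iD(x_i\mid t)\le H(\mu).\qquad∎$$

### 3.3 Lowering the margin

We next perturb a pair of points so that their margin drops while each point keeps its law. The difficulty is that voters are dependent under $\mu$, so a change in some votes may be cancelled by others. We use a sequential coupling in the style of Marton [8]. The goal resembles the anticoncentration theorem of Chakrabarti and Regev [2].

Fix a population with $H(\mu)<\infty$, a base $q\ge2$ and a level $\ell\ge0$. The *$i$th cell* of a point is $\lfloor q^\ell x_i\rfloor$. Its *label* $A$ consists of $t$ and its $n$ cells. Let $Z_i$ be the next base-$q$ digit of $x_i$, and put
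$$\Delta_\ell=D(Z\mid A)+\sum_iI(x_i;Z\mid A,Z_i).$$

**Lemma 6.** $\sum_{\ell\ge0}\Delta_\ell\le2H(\mu)$.

*Proof.* Write $e_\ell=D(Z\mid A)$. Let $H_\ell$ be the mean relative entropy of $x$ given $A$, with respect to the uniform law on its cube. Let $H_{\ell,i}$ be the same quantity for $x_i$ and its interval. The chain rule gives $H_\ell=e_\ell+H_{\ell+1}$ and
$$I(x_i;Z\mid A,Z_i)=H_{\ell+1,i}-H_{\ell,i}+D(Z_i\mid A).$$
Sum the last identity over $i$ and over $\ell<R$. By superadditivity, the result is at most $H_R+\sum_{\ell<R}e_\ell=H(\mu)$. Also $\sum_\ell e_\ell\le H(\mu)$. ∎

Given $A$, we can sample $x$ from a uniform vector $u\in[0,1)^n$. For $i=1,\dots,n$ in turn, let $Z_i$ be the $u_i$-quantile of $\mathrm{law}(Z_i\mid A,Z_{<i})$. Then draw $x$ from $\mathrm{law}(x\mid A,Z)$ using fresh randomness. This procedure satisfies
$$\sum_i\mathbb P\big(Z_i\ne\lfloor qu_i\rfloor\big)\le q\sqrt{n\Delta_\ell/2},\qquad\sum_iI(x_i;u_{-i}\mid A)\le\Delta_\ell,\tag{6}$$
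where $u_{-i}$ omits coordinate $i$.

For the first bound, the conditional probability of a mismatch is at most $q$ times the total variation distance of $\mathrm{law}(Z_i\mid A,Z_{<i})$ from uniform. Now apply Pinsker, Cauchy–Schwarz and the chain rule. For the second bound, the construction gives
$$I(x_i;u_{-i}\mid A)\le I(Z_i;Z_{<i}\mid A)+I(x_i;Z\mid A,Z_i),$$
and $\sum_iI(Z_i;Z_{<i}\mid A)\le D(Z\mid A)$.

A *frame of rate $r$* is a random object $\mathcal G$ that determines two labels $A,A'$, a sign $\sigma$ and a vector $\rho\in[0,1]^n$, such that:

- each of $A,A'$ is distributed as the label of a sample from $\mu$;
- $\rho_i=0$ unless $A$ and $A'$ have the same $i$th cell;
- $\mathbb E[\rho_i\mid A]\le r$ and $\mathbb E[\rho_i\mid A']\le r$ for all $i$.

Given $\mathcal G$, sample $x$ from $(A,u)$ and $y$ from $(A',v)$. Under $\mathbb P_0$, the vectors $u,v$ are uniform and independent of each other and of $\mathcal G$. Define $\mathbb P_1$ by
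$$\frac{d\mathbb P_1}{d\mathbb P_0}=\mathcal L=\prod_i\big(1-\sigma\rho_i\psi(u_i,v_i)\big).$$
The frame has the same law under both measures, and $\mathbb E_0[\mathcal L^2\mid\mathcal G]=\prod_i(1+\rho_i^2/3)$.

**Lemma 7.** For every frame of rate $r$,
$$\mathbb E_0[\sigma M]-\mathbb E_1[\sigma M]\ge\Big(\frac13-\frac4q\Big)\sum_i\mathbb E\rho_i-r\big(6q\sqrt{n\Delta_\ell}+2\Delta_\ell\big).$$

*Proof.* Given $\mathcal G$, form a set $S$ by including each $i$ independently with probability $\rho_i$. We realize $\mathbb P_1$ by giving $(u_i,v_i)$ density $1-\sigma\psi$ for $i\in S$ and density $1$ otherwise. Under both measures, each of $u,v$ separately is uniform given $(\mathcal G,S)$.

*Voters in $S$.* For these voters the cells agree. So $\operatorname{sgn}(x_i-y_i)=\operatorname{sgn}(u_i-v_i)$ unless $\lfloor qu_i\rfloor=\lfloor qv_i\rfloor$ or one of the two digits is mismatched in the sense of (6).

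The mean of $\sigma\operatorname{sgn}(u_i-v_i)$ is $0$ under $\mathbb P_0$ and $-1/3$ under $\mathbb P_1$. The first exception has probability $1/q$ under both. By (6) and the rate condition, the expected number of mismatches in $S$ is at most $rq\sqrt{n\Delta_\ell/2}$ for each point under each measure. Each exception changes a sign by at most $2$. So these voters contribute at least
$$\Big(\frac13-\frac4q\Big)\sum_i\mathbb E\rho_i-8rq\sqrt{n\Delta_\ell/2}.$$

*Voters outside $S$.* Fix $(\mathcal G,S)$ and $i\notin S$. Let $p_0=\mathrm{law}(x_i\mid A)$ and $p=\mathrm{law}(x_i\mid A,u_S)$, and define $p_0',p'$ similarly for $y_i$. Under $\mathbb P_1$, the points are independent given $(u_S,v_S)$, and $p,p'$ have means $p_0,p_0'$. The change in the mean of $\operatorname{sgn}(x_i-y_i)$ is therefore
$$\mathbb E_1\iint\operatorname{sgn}(x_i-y_i)\,d(p-p_0)\,d(p'-p_0').$$
By (3), its absolute value is at most $I_A(x_i;u_S)+I_{A'}(y_i;v_S)$, where the subscript means that the label is fixed.

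The coordinates of $u$ are independent, so
$$I_A(x_i;u_S)\le\sum_{j\in S}I_A\big(x_i;u_j\mid(u_l)_{l<j,\,l\ne i}\big).$$
Since $\mathbb P(j\in S\mid A)\le r$, the expectation of this sum on the event $i\notin S$ is at most $rI(x_i;u_{-i}\mid A)$. The same holds for $y_i$. By (6), the voters outside $S$ contribute at most $2r\Delta_\ell$ in absolute value. ∎

Below, each frame consists of the labels of an $s$-pair and the auxiliary choices used to sample it. Given these data, $x$ and $y$ are independent with laws $\mu(\cdot\mid A)$ and $\mu(\cdot\mid A')$. Thus $\mathbb P_0$ reproduces the law of the pair.

## 4. Transitivity is unlikely

### 4.1 Few voters

**Proposition 8.** Suppose $\lambda$ exceeds a large absolute constant, $n\le\lambda^4$ and $\varepsilon(\mu)\le e^{-\lambda}$. Then
$$H(\mu)\ge c\big(\sqrt n\,\lambda+n\log(1+\lambda^3/n)\big).$$

*Proof.* We may assume that $H=H(\mu)$ is finite. Take $q=24$, and choose $c_0>0$ with $6q\sqrt{c_0}+2c_0\le1/100$. By Lemma 6, some $\ell\le2H/(c_0n)$ has $\Delta_\ell\le c_0n$. Put $\delta=q^{-\ell}$, so that $\delta\ge e^{-C_0H/n}$ for an absolute $C_0$. At this level, Lemma 7 gives
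$$\mathbb E_0[\sigma M]\ge\frac16\sum_i\mathbb E\rho_i-\frac{rn}{100}-n\,\mathbb P_1(\sigma M<0).\tag{7}$$
We use two frames, each for all $s\in[e^{-\lambda/4},e^{-\lambda/8}]$.

*First frame, for $n\ge\lambda$.* Take an $s$-pair from $\mu$, and let $p_i$ be the law of the $i$th cell given $\theta$. Put $\gamma=\sqrt{\lambda/n}$. If both points have $i$th cell $a$, set $\rho_i=\gamma\min(1,\delta/p_i(a))$. Otherwise set $\rho_i=0$.

This frame has rate $r=\gamma\delta$. Cells with $p_i(a)<\delta/2$ have total mass at most $1/2$, so $\mathbb E\rho_i\ge r/4$. By Cauchy–Schwarz,
$$\mathbb P_1(\sigma M<0)\le s+\big(e^{\lambda/3}e^{-\lambda}/s\big)^{1/2}\le2e^{-\lambda/8}.$$
Now (7) gives $b_\mu(s)\ge\delta\sqrt{n\lambda}/40-2ne^{-\lambda/8}$. Lemma 5 yields
$$H+1\ge e^{-C_0H/n}\sqrt n\,\lambda^{3/2}/320.$$
With $y=(H+1)/n$, this implies $e^{(C_0+320)y}-1\ge320ye^{C_0y}\ge\sqrt{\lambda^3/n}$. Since $n\ge\lambda$ is large, we obtain
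$$H\ge cn\log\big(1+\sqrt{\lambda^3/n}\big).\tag{8}$$

*Second frame, for $n\le\lambda^2/400$.* We claim that
$$H\ge c\sqrt n\,\lambda.\tag{9}$$
Put $j=\lfloor\sqrt n\rfloor$. If $C_0jH/n>\lambda/128$, the claim holds. So we may assume $\delta^{-j}\le e^{\lambda/128}$.

Choose a uniform set $J$ of $j$ voters. Let $W$ consist of $J$ and the cells indexed by $J$ of an independent sample from $\mu$. Given $W$, take an $s$-pair from the conditional population $\mu^W$, and set $\rho_i=\mathbf 1_{i\in J}$. Each point separately has law $\mu$ and is independent of $J$, so the rate is $j/n$.

By (4) and Cauchy–Schwarz,
$$\mathbb EH(\mu^W)\le H+\lambda/128,\qquad\mathbb E\varepsilon(\mu^W)\le(\delta^{-j}e^{-\lambda})^{1/2}\le e^{-7\lambda/16}.$$
Since $\mathcal L\le2^j\le e^{\lambda/16}$, we get $\mathbb P_1(\sigma M<0)\le s+e^{-3\lambda/8}/s\le2e^{-\lambda/8}$. Thus (7) gives $\mathbb Eb_{\mu^W}(s)\ge j/8$. Lemma 5 now yields $H+\lambda/128\ge j\lambda/64$, proving (9).

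For $n<\lambda$, (9) alone implies the proposition. For $n>\lambda^2/400$, (8) alone implies it. In between, both bounds apply. ∎

### 4.2 Many voters

We need to control the contribution of rare, very negative margins.

**Lemma 9.** For every law $\pi$ of $(x,y)$,
$$|\mathbb E_\pi K|\le D(\pi)+\sqrt{2nI(x;y)}.$$

*Proof.* We may assume $D(\pi)<\infty$. Let $\mathcal F_i=(x_{<i},y_{<i})$. Put $D_i=D(x_i\mid\mathcal F_i)+D(y_i\mid\mathcal F_i)$ and $I_i=I(x_i;y_i\mid\mathcal F_i)$. Compare the conditional law of $(x_i,y_i)$ with the product of its marginals. Pinsker and (3) give $|\mathbb E\psi(x_i,y_i)|\le D_i+\sqrt{2I_i}$.

By the chain rule, $\sum(D_i+I_i)=D(\pi)=D(x)+D(y)+I(x;y)$. By convexity, $\sum D_i\ge D(x)+D(y)$, so $\sum I_i\le I(x;y)$. Sum over $i$ and use Cauchy–Schwarz. ∎

**Proposition 10.** For every $\eta\in(0,1/100)$ there is $\Gamma$ with the following property. If $n\ge\log^3m$, $H\ge h(m,n)$ and $\Gamma\le H\le\min(n,m^{2/3})/\Gamma$, then
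$$H\ge(1-C\eta)\sqrt n\,\log^{3/2}(m^{2/3}/H).$$

*Proof.* Here $o(\cdot)$ refers to $\Gamma\to\infty$ with $\eta$ fixed. Put $\lambda=(1-\eta)\log(m/H^{3/2})$. Then $\lambda\to\infty$ and $\lambda\le n^{1/3}$. We may assume $H\le\sqrt n\,\lambda^2$, since otherwise the conclusion holds.

*Step 1: fix $B$ approximately.* Take $\mu$ from Lemma 4, and let $f$ be the density of $x$. Then $D(f)\le2H$, so $\mathbb E_\mu\log_+f\le2H+1$. Under the uniform law, $\mathbb Ee^{B^2/(4n)}\le\sqrt2$, so (2) gives $\mathbb E_\mu B^2\le CnH$. Outside a set of $\mu$-measure at most $\eta$, we therefore have
$$\log f\le CH/\eta,\qquad|B|\le C\sqrt{nH/\eta}.$$

Treat the exceptional set as one class, and split the rest according to $\lfloor B/\sqrt n\rfloor$. There are $J\le C\sqrt{H/\eta}$ classes. The non-exceptional classes of mass at least $\eta/J$ have total mass at least $1-2\eta$. By (4), one of them defines a population $\nu$ with
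$$H(\nu)\le(1+C\eta)H,\qquad\varepsilon(\nu)\le C\eta^{-5}H^{3/2}/m\le e^{-\lambda}.$$
Its $x$-marginal $\nu_x$ has density at most $e^{CH/\eta}$. Any two of its points satisfy $|M-K|\le\sqrt n$.

*Step 2: perturb.* Work with $\nu$, $\ell=0$ and $q=\lceil1/\eta\rceil$. Lemma 6 gives $\Delta_0=o(n)$. For $z\in[\eta\lambda,(1-\eta)\lambda]$, take an $s$-pair with $s=e^{z-\lambda}$, and set
$$\rho_i=r=\sqrt{6(1-\eta)z/n}=o(1)\quad\text{for all }i.$$
Then $\mathbb P_0(\text{conflict})\le e^{-z}$, and
$$\mathbb E_0\mathcal L^{1+\eta}=\big(1+\eta(1+\eta)r^2/6+O(r^3)\big)^n\le e^{(\eta-\eta^3+o(1))z}.$$
Hölder's inequality gives
$$\mathbb P_1(\text{conflict})\le\big(e^{-\eta z}\,\mathbb E_0\mathcal L^{1+\eta}\big)^{1/(1+\eta)}\le e^{-\eta^3z/2}.$$
Consequently $p:=\mathbb P_1(\sigma M<0)\le2e^{-\eta^4\lambda/2}$.

*Step 3: bound the negative part.* Under $\mathbb P_1$, the relative entropy of $(x,y)$ with respect to $\nu_x\otimes\nu_x$ is at most
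$$\log(1/s)+\log\mathbb E_0\mathcal L^2\le3\lambda.$$
Let $E$ be either of the two events $\{\sigma=\pm1,\ \sigma M<0\}$, and suppose it has positive probability. Let $\pi$ be the $\mathbb P_1$-law of $(x,y)$ given $E$, and put $d=D(\pi\|\nu_x\otimes\nu_x)$.

Revealing whether $E$ occurs raises mean relative entropy by at most $\log2$, so $\mathbb P_1(E)\,d\le4\lambda$. Also $I_\pi(x;y)\le d$ and $D(\pi)\le d+CH/\eta$. Lemma 9 gives
$$|\mathbb E_1[K\mathbf 1_E]|\le4\lambda+CpH/\eta+\sqrt{8np\lambda}=o(\sqrt n).$$
Since $|M-K|\le\sqrt n$, it follows that $\mathbb E_1[\sigma M]\ge-o(\sqrt n)$.

*Step 4: sum over scales.* Lemma 7 now gives, uniformly in $z$,
$$b_\nu(s)\ge\big(\tfrac13-4\eta-o(1)\big)rn\ge(1-C\eta)\sqrt{2nz/3}.$$
Integrate over $z$ and apply Lemma 5 to get $H(\nu)\ge(1-C\eta)\sqrt n\,(2\lambda/3)^{3/2}$. Finally, $2\lambda/3=(1-\eta)\log(m^{2/3}/H)$. ∎

## 5. Constructions

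### 5.1 Few voters

**Proposition 11.** If $m$ is large and $n\le\log^3m$, then $h^*\le CF(m,n)$.

*Proof.* Put $\lambda=\log m$, $\vartheta=\min(\lambda/\sqrt n,\lambda^2/n)$ and $q=\lceil n\sinh^2\vartheta/\lambda\rceil$. Let $s$ be the least integer with $s\ge3\lambda/\vartheta$ and $s\equiv n\pmod2$. We claim that
$$h^*\le s\lambda+n\log q+1.$$
If $s>n$, this follows by requiring every voter to have increasing scores.

Otherwise, require this of $s$ voters, and split the others into pairs. For each pair $(i,i')$ and each candidate, require $\lfloor qx_i\rfloor+\lfloor qx_{i'}\rfloor=q-1$. These requirements hold with probability at least $(m!)^{-s}q^{-nm}$.

Given them, a pair of voters contributes to a fixed margin as follows. With probability $1-1/q$ the two candidates lie in different cells, and the contribution is $0$. Otherwise it is a sum of two independent fair signs. By Chernoff's bound, the margin is nonpositive with probability at most
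$$e^{-\vartheta s}(1+\sinh^2\vartheta/q)^n\le m^{-2}.$$
So all margins are positive with conditional probability at least $1/2$, proving the claim.

If $n\le\lambda^2$, then $s\le3\sqrt n+2$ and $q\le(1+\lambda)e^{2\lambda/\sqrt n}$. If $n>\lambda^2$, then $s\lambda\le3n+2\lambda$ and $q\le1+2\lambda^3/n$. In both cases the bound is $O(F)$. ∎

### 5.2 Many voters

In the next lemma, and in the descriptions of single voters below, $x_a$ denotes one voter's score for candidate $a$.

**Lemma 12.** Let $\beta$ be an antisymmetric matrix with $\sum_a|\beta_{ba}|\le1$ for all $b$. There is a law for one voter's scores with $\mathbb E\operatorname{sgn}(x_b-x_a)=\beta_{ba}/6$ and relative entropy at most $\sum_{a<b}\beta_{ba}^2$.

*Proof.* Choose a uniformly random set $U$ of candidates, and give them independent uniform scores. Given these, draw the other scores independently, with $x_b$ having density $1+\sum_{a\in U}\beta_{ba}\psi(x_b,x_a)$.

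Fix $U$. Every score is uniform, so $\mathbb E\operatorname{sgn}(x_b-x_a)=\mathbb E\psi(x_b,x_a)$. If exactly one of $a,b$ lies in $U$, this equals $\beta_{ba}/3$. If both do, it is $0$. If neither does, their joint density is
$$1+\sum_{c\in U}\beta_{bc}\beta_{ac}\int\psi(x_b,z)\psi(x_a,z)\,dz.$$
This is symmetric, so the mean is again $0$. The entropy bound follows from $D(f)\le\int(f-1)^2$, orthogonality of the kernels, the chain rule and convexity. ∎

**Proposition 13.** Fix $\eta\in(0,1/100)$. Let $m$ be large in terms of $\eta$, let $n\ge\log^3m$, and put $Y=m^{2/3}/\sqrt n$. If $Y<1$, then $h^*\le C_\eta m^{2/3}$. If $Y\ge1$, then
$$h^*\le(1+C\sqrt\eta)\sqrt n\,\log^{3/2}Y+C_\eta\sqrt n\,\log(eY).$$

*Proof.* Let $N=\lceil(1+\eta)m\rceil$. Let $E$ be the event that, among $N$ candidates, some $m$ have $M(X_b,X_a)>0$ for all their pairs $a<b$. Under the uniform law, $E$ has probability at most $2^Ne^{-mh^*}$. We construct a law $Q$ with $Q(E)\ge1-4\eta$. Then (2) gives
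$$h^*\le(1+C\eta)D(Q)/N+C.\tag{10}$$
By *cost* we mean relative entropy divided by $N$.

The voters are drawn in stages, with later stages correcting earlier deficits, as in Kim and Roche [7]. Let $R$ be least with $4^R\ge3\log N$. Stage $r\in\{1,\dots,R\}$ has $n_r=\lfloor\eta n16^{-r}\rfloor\ge1$ voters, and stage $0$ has the rest. Put
$$w=\omega\min(\sqrt n,m^{2/3}),\qquad\alpha=\sqrt{2/3}+3\sqrt\eta,$$
where $\omega\in(0,1/e)$ will be chosen in terms of $\eta$. For $a<b$, write $d=b-a$ and $z_d=\sqrt{1+\log_+(d/w)}$. Let $M^r_{ba}$ be the total margin of $b$ over $a$ after stage $r$.

*Stage 0.* We choose independent voters, all but at most $2\eta n$ of them uniform, so that
$$\mathbb EM^0_{ba}\ge\alpha\sqrt{n\log_+(d/w)}-1.\tag{11}$$

First, $n'=\lfloor\eta n\rfloor$ *drift voters* use independent scores, where $x_a$ has density $1+(\delta a/N)(2x-1)$. Each contributes $\delta d/(3N)$ to the mean margin. With $\delta=3gN/n'$, they contribute $gd$ in total, at cost at most $3g^2N^2/n'$. Both choices of $g$ below give $\delta=o(1)$, so these are valid densities.

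If $Y<1$, take $g=\alpha\sqrt n/w$. Then (11) holds, at cost $O_{\eta,\omega}(m^{2/3})$.

If $Y\ge1$, put
$$L=N/n^{1/4},\qquad\Lambda=\log(L/w),\qquad s=\lceil\alpha\sqrt{n\Lambda}\rceil,\qquad g=3s/L.$$
Here $\Lambda\ge1$, $\Lambda=\frac32\log Y+O_\omega(1)$ and $s=o(n)$. The drift costs $O_\eta(\Lambda\sqrt n)$.

In this case we also use $s$ *periodic voters*. The $i$th has scores
$$x_a=\{\theta+(a+w_iU_a)/L\},\qquad w_i=we^{\Lambda i^2/s^2}\le L,$$
where $\theta$ and the $U_a$ are independent and uniform on $[0,1)$. Their total cost is at most
$$\sum_{i=1}^s\log(L/w_i)\le\tfrac23s\Lambda\le(1+C\sqrt\eta)\sqrt n\,(2\Lambda/3)^{3/2}.$$

Their scores have uniform marginals, and $1-2\{y\}\ge\operatorname{sgn}y-2y$ for $y>-1$. So the $i$th contributes at least $\mathbf 1_{d\ge w_i}-2d/L$ to the mean margin. Including the drift,
$$\mathbb EM^0_{ba}\ge\#\{i:w_i\le d\}+sd/L\ge s\sqrt{\log_+(d/w)/\Lambda}-1,$$
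as one checks separately for $d\le L$ and $d>L$. This proves (11).

*Repair.* First discard each candidate whose value of $B$, computed on the stage-$0$ voters, differs from its mean by more than $\sqrt n/\eta$. By Chebyshev's inequality, a given candidate is discarded with probability at most $\eta^2$.

Put $t_r(d)=3\cdot2^{-r}\sqrt{\eta n}\,z_d$. Stage $r\ge1$ proceeds as follows.

1. For surviving pairs $a<b$, define the deficit $y^r_{ba}=(t_r(d)-M^{r-1}_{ba})_+$. For other pairs set it to $0$.
2. Discard each candidate for which the deficits of the pairs containing it sum to more than $n_r/6$.
3. Draw $n_r$ independent voters from Lemma 12, with $\beta_{ba}=6y^r_{ba}/n_r$ for the pairs $a<b$ that still survive, and $\beta_{ba}=0$ for the other pairs.

Each surviving margin then has conditional mean at least $t_r(d)$. Defining $y^{R+1}$ by the same rule, Hoeffding's inequality gives, for $1\le r\le R$ and $y\ge0$,
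$$Q(y^{r+1}_{ba}>y)\le\exp\big(-4^rz_d^2-y^2/(2n)\big).\tag{12}$$

We also need a bound for $y^1$. Let $K$ be computed on the stage-$0$ voters, and put $\alpha'=\alpha-\frac32\sqrt\eta$. By (11) and the first discarding step, $y^1_{ba}>y$ implies
$$K-\mathbb EK\le-\alpha'\sqrt n\,z_d+C\sqrt n/\eta-y.$$
A uniform voter's term in $K$ has moment generating function $\sinh\vartheta/\vartheta\le e^{\vartheta^2/6}$. Hence $\mathbb Ee^{-\vartheta(K-\mathbb EK)}\le e^{v\vartheta^2/2}$, where $v=(\frac13+2\eta)n$. Chernoff's bound with $\vartheta=\alpha'\sqrt n\,z_d/v$ gives
$$Q(y^1_{ba}>y)\le e^{-(1+2\eta)z_d^2+Cz_d/\eta-y/\sqrt n}\le C_\eta e^{-(1+\eta)z_d^2-y/\sqrt n}.\tag{13}$$

Integrate (12) and (13), and sum over the pairs containing a fixed candidate. For $j=1,2$ and $0\le r\le R$, we get
$$\sum\mathbb E\,(y^{r+1}_{ba})^j\le C_\eta n^{j/2}e^{-4^r}\sum_{d\ge1}\min\big(1,(w/d)^{1+\eta}\big)\le C_\eta n^{j/2}e^{-4^r}w,$$
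where $C_\eta$ does not depend on $\omega$.

The case $j=2$, with Lemma 12 and the chain rule, bounds the total cost of the repair by $C_\eta w\sum_r16^re^{-4^r}=O_\eta(w)$. The case $j=1$, with Markov's inequality, shows that a candidate is discarded in stages $1,\dots,R$ with probability at most $C_\eta w/\sqrt n$. Choose $\omega$ to make this at most $\eta^2$.

The expected number discarded is then at most $2\eta^2N$. So at least $m$ candidates survive with probability at least $1-3\eta$. By (12), with probability at least $1-1/N$ every $y^{R+1}_{ba}$ vanishes, and then every surviving margin is positive. Hence $Q(E)\ge1-4\eta$. Adding the costs and applying (10) completes the proof. ∎

## 6. Proofs of the theorems

### Theorem 2(b)

We use the Gaussian representation, as in [10]. For one voter, the variables $2x_a-1$ and $\psi(x_b,x_a)$, $a<b$, are uncorrelated and have variance $1/3$. So the margins divided by $\sqrt{n/3}$ converge jointly to $G_b-G_a+W_{ba}$, where all these variables are independent standard normals. In particular, $T$ and $T^*$ have the same limit, which lies in $(0,1)$ for $m\ge3$.

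Put $V(x)=-\log\Phi(|x|)$ and $U=\sum_{a<b}V(G_a-G_b)$. Given the $G_a$, the most likely linear order has probability $e^{-U}$. Thus
$$\mathbb Ee^{-U}\le T(m,\infty)\le m!\,\mathbb Ee^{-U}.$$

Let $R=(3\kappa m)^{1/3}$, and consider the density $p(x)=3(R^2-x^2)_+/(4R^3)$. It has variance $R^2/5$ and Lipschitz constant $O(R^{-2})$. Since $\int V=2\kappa$ and $\int|x|V(x)\,dx<\infty$, we have, uniformly in $x$,
$$m(V*p)(x)=\tfrac12(R^2-x^2)_++O(m^{1/3}),\qquad\frac{m^2}2\int p\,(V*p)=\frac{mR^2}5+O(m^{4/3}).$$
The relative entropy of $p$ with respect to the standard normal law is $R^2/10+O(\log m)$. So (2), applied to independent samples from $p$, gives
$$\log\mathbb Ee^{-U}\ge-\tfrac3{10}mR^2-O(m^{4/3}).$$

For the converse, $V$ is even and is convex and decreasing to $0$ on $[0,\infty)$. It is therefore positive definite by Pólya's criterion. Applying this to the signed measure $\sum_a\delta_{G_a}-mp$ gives
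$$U\ge\tfrac12\sum_a(R^2-G_a^2)_+-\frac{mR^2}5-O(m^{4/3}).$$
Since $\mathbb Ee^{-(R^2-G_1^2)_+/2}\le CRe^{-R^2/2}$, we obtain $\log\mathbb Ee^{-U}\le-\frac3{10}mR^2+O(m^{4/3})$. ∎

### Theorem 1

For every $n\ge3$, some profile on four candidates has a majority cycle. If $n\ne4$, use the three cyclic shifts of three candidates in nearly equal numbers. If $n=4$, use the four cyclic shifts of four candidates. Hence $0<T^*\le T<1$. Together with the limit just established, this proves the theorem for bounded $m$.

Now let $m$ be large. The lower bound on $T^*$ follows from (1) and Propositions 11 and 13. We show next that $h\ge cF$.

Suppose $n\le\log^3m$. If $h\ge m^{1/4}$, there is nothing to prove. Otherwise Lemma 4 with $\eta=1/3$ gives a population with $H(\mu)\le2h$ and $\varepsilon(\mu)\le m^{-1/2}$. Apply Proposition 8 with $\lambda=\frac12\log m$.

Suppose $n>\log^3m$, and put $Y=m^{2/3}/\sqrt n$. Here $F\to\infty$ and $F\le C\min(n,m^{2/3})$. Fix $\eta$ so that the factor in Proposition 10 is at least $1/2$. If $h\le H:=cF$ for a sufficiently small constant $c$, that proposition gives
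$$H\ge\tfrac12\sqrt n\,\log^{3/2}(m^{2/3}/H).$$
For small $c$, we have $m^{2/3}/H\ge(eY)^{1/2}$ when $Y\ge1$, and $m^{2/3}/H\ge e$ when $Y<1$. In both cases $H\ge F/6$, a contradiction.

By (1), $-\log T\ge m(cF-\log m)$. This is at least $cmF/2$ once $n$ exceeds an absolute constant.

For the finitely many remaining $n$, we use the theorem of Cibulka and Kynčl [3]: the number of $n$-dimensional permutation matrices of order $m$ avoiding a fixed one $P$ is at most $C_P^m(m!)^{n-1-1/(n-1)}$. Up to relabelling candidates, profiles are exactly the $(m!)^{n-1}$ matrices of this kind. An acyclic profile avoids the cyclic profile above. So $T\le C_n^m(m!)^{-1/(n-1)}$, which suffices because $F=O_n(\log m)$. ∎

### Theorem 2(a)

Here $Y=m^{2/3}/\sqrt n\to\infty$. Put $F_0=\sqrt n\log^{3/2}Y$. Proposition 13, with $\eta$ arbitrarily small, gives $h^*\le(1+o(1))F_0$.

Fix $\zeta\in(0,1)$ and let $H=(1-\zeta)F_0$. Then $H\to\infty$, $H=o(\min(n,m^{2/3}))$ and $\log(m^{2/3}/H)\sim\log Y$. With $\eta$ small in terms of $\zeta$, Proposition 10 rules out $h\le H$ for large $m$. Since $\log m=o(F_0)$, the result follows from (1). ∎

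### Theorem 3

Put $n=2k-1$.

*Upper bound in (a).* For large $m$, Theorem 1 and a union bound give $\mathbb P(X\ge m)\le(Nm^{-c\sqrt n})^m$. With $m=\lceil(2N)^{1/(c\sqrt n)}\rceil$, this is at most $2^{-m}$. Also $\mathbb EX\le m+N2^{-m}$.

*Lower bound in (a).* We use a Reed–Solomon code. Let $r=\lfloor\sqrt n\rfloor$, and take $s\in\{2r-1,2r\}$ with $s\equiv n\pmod 2$. Then $s\le n$. For large $N$, Bertrand's postulate gives a prime $q>n$ such that $m=q^r$ satisfies
$$2^{-r}N^{2/(9\sqrt n)}\le m\le N^{2/(9\sqrt n)}.$$
List the polynomials of degree less than $r$ over $\mathbb F_q$ as $P_1,\dots,P_m$, with values in $\{0,\dots,q-1\}$. For each $a$, define a box in $[0,1)^n$ as follows.

- The first $s$ coordinates lie in $[(a-1)/m,a/m)$.
- The others are split into pairs, and the $j$th pair $(i,i')$ satisfies $\lfloor qx_i\rfloor=P_a(j)$ and $\lfloor qx_{i'}\rfloor=q-1-P_a(j)$.

Compare points from boxes $b>a$. The $j$th pair of voters cancels unless $P_a(j)=P_b(j)$, which happens for at most $r-1$ values of $j$. So the margin is at least $s-2(r-1)\ge1$.

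Each box has volume at least $m^{-2r-n/r}\ge m^{-4\sqrt n}\ge N^{-8/9}$. With probability tending to $1$, every box contains a candidate, and then $X\ge m$.

*Part (b).* We may assume that $k$ is large. Take $m=\lfloor\exp(n^{1/3})\rfloor$. Then $F(m,n)=\Theta(n)$, so $T(m,n)\le e^{-cmn}$. By a union bound, some $k$-majority tournament on $N_0=\lfloor e^{cn/2}\rfloor$ vertices has no transitive set of size $m$.

As in [9], let each voter order the $j$-tuples of vertices lexicographically. This gives a $k$-majority tournament on $N_0^j$ vertices. In a transitive set of tuples, each prefix has fewer than $m$ continuations by one coordinate. So such a set has size at most $m^j$. Therefore
$$f_k(N)\le m\,N^{\log m/\log N_0},\qquad\frac{\log m}{\log N_0}=O(k^{-2/3}).\qquad∎$$

We have not determined the leading constant of $-\log T$ outside the ranges of Theorem 2. The exponent of $f_k(N)$ is now known to lie between orders $k^{-1}$ and $k^{-2/3}$.
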